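\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathbf H}
\newcommand{\Inf}{\mathbf I}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Point counting over finite Witt rings]{Polynomial bounds on point counting over finite Witt rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Z_q$ be the ring of Witt vectors of a finite field $\F_q$ of characteristic $p$, and let $T_q$ be its set of Teichm\"uller elements. The Chevalley-Warning and Ax-Katz theorems for congruences modulo $p^m$ in the box $T_q^n$ require more than $p^{m-1}$ variables. For polynomials of degree $d<q-1$, we prove a Chevalley theorem in which the number of variables is polynomial in $m$ and independent of $p$ and $q$. We also prove a corresponding Warning bound for the number of solutions. The condition $d<q-1$ is sharp. For diagonal congruences we obtain an asymptotically sharp lower bound, and hence a polynomial bound in the $p$-adic Waring problem. The main step is an entropy argument which produces short sums of Teichm\"uller elements with prescribed valuation.
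\end{abstract}

\maketitle

\section{Introduction}

Fix a prime power $q=p^h$. We write $\Z_q$ for the ring of Witt vectors of $\F_q$, and $\tau:\F_q\to\Z_q$ for the Teichm\"uller lifting. Put $T_q=\tau(\F_q)$ and $R_m=\Z_q/p^m\Z_q$. The set $T_q^n$ is the Teichm\"uller box. Logarithms are natural, and $C,C_0,C_1,\dots$ denote absolute positive integer constants.

Over a finite field, having many variables forces a system of equations to have many solutions.

\begin{theorem}[Chevalley \cite{Ch}, Warning \cite{Wa}]\label{cw}
Let $f_1,\dots,f_s\in\F_q[x_1,\dots,x_n]$ be nonzero polynomials without constant terms, and let $V\subseteq\F_q^n$ be their set of common zeros. If $n>\sum_k\deg f_k$, then $p$ divides $|V|$, so that $V\ne\{0\}$. Moreover, $|V|\ge q^{\,n-\sum_k\deg f_k}$.
\end{theorem}

Ax \cite{Ax} and Katz \cite{Ka} found the optimal power of $q$ dividing $|V|$. Over finite Witt rings, the corresponding object is
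\begin{equation}\label{defV}
V:=\{X\in T_q^n\mid f_k(X)\equiv0\pmod{p^{m_k}}\text{ for }1\le k\le s\},
\end{equation}
where $f_k\in\Z_q[x_1,\dots,x_n]$ and $m_k\ge1$. Following work of Schanuel \cite{Sc} and Grynkiewicz \cite{Gr} for $q=p$, Cao and Wan proved the next theorem.

\begin{theorem}[Cao-Wan \cite{CW}]\label{caowan}
For nonzero polynomials $f_1,\dots,f_s$, the set \eqref{defV} satisfies
\[
\ord_q|V|\ge\frac{n-\sum_k\frac{p^{m_k}-1}{p-1}\deg f_k}{\max_k\{p^{m_k-1}\deg f_k\}}.
\]
\end{theorem}

This gives information only when $n$ is exponentially large in the $m_k$, with base $p$. A congruence modulo $p^m$ amounts to just $m$ equations over $\F_q$, so one would hope that solutions appear much earlier. They do over $\F_q[t]/(t^m)$, where Theorem \ref{cw} applies as soon as $n>m\deg f$. Over $R_m$ the divisibility really can fail for exponentially large $n$ (Example \ref{ex1}), and a different method is needed.

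Our main result replaces the exponential bound by a polynomial one and removes all dependence on $p$ and $q$.

\begin{theorem}\label{main}
For each $d\ge1$ there is a constant $C(d)$ with the following property. Let $q$ be any prime power with $q-1>d$. Let $f_1,\dots,f_s\in\Z_q[x_1,\dots,x_n]$ have degree at most $d$ and no constant terms. Let $V$ be as in \eqref{defV}, and put $M=m_1+\dots+m_s$.
\begin{enumerate}
\item[(i)] If $n\ge(2M)^{C(d)}$, then $V\neq\{0\}$.
\item[(ii)] For every $n$, we have $|V|\ge q^{\,n-(2M)^{C(d)}\log(n+2)}$.
\end{enumerate}
\end{theorem}

In degree $q-1$, a single congruence modulo $p^m$ may need $p^m$ variables (Example \ref{ex2}). So for systems of degree at most $d$, the number of variables needed grows polynomially if $d<q-1$ and exponentially otherwise. Theorem \ref{main} also extends to boxes of low algebraic complexity, measured as in \cite{CW}; see Theorem \ref{box}.

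For diagonal congruences, the lower bound has the expected main term.

\begin{theorem}[Corollary \ref{weak}]\label{diag}
Let $d,m,k\ge1$, and suppose that $q\ge(2dm)^C$ and $n\ge k(2dm)^C$. For all units $a_1,\dots,a_n\in\Z_q$ and all $b\in\Z_q$, the congruence
\[
a_1x_1^d+\dots+a_nx_n^d\equiv b\pmod{p^m}
\]
has at least $(1-2^{-k})q^{n-m}$ solutions in $T_q^n$.
\end{theorem}

The average number of solutions over $b$ is $q^{n-m}$. Hence the values of the form are equidistributed in $R_m$ up to total variation distance $2^{-k}$. The theorem has the following consequence for the $p$-adic Waring problem, for which see \cite{Vo}.

\begin{corollary}\label{waring}
Let $k=p^rd$ with $p\nmid d$, and put $n=(2d(r+2))^C$. If $q\ge n$, then every element of $\Z_q$ is a sum of $n$ $k$-th powers.
\end{corollary}

The usual approach to such statements is through character sums over $T_q$. The Weil bound for Galois rings \cite{KHC} is nontrivial only when $p^{m-1}$ is at most about $\sqrt q$. For $q=p$ the sums are Heilbronn sums. A power saving for them is due to Heath-Brown \cite{HB} when $m=2$, and follows from sum-product estimates for each fixed $m$ \cite{BC}. The published savings that we know of decay at least exponentially in $m$, so they lead to exponentially many variables. Konyagin's method \cite{Ko} gives bounds that are polynomial in $m\log q$. The new case is therefore that of large $p$ and small $h$, which includes $q=p$.

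In that case we construct, for each $j<m$, a signed sum of $m^{O(1)}$ Teichm\"uller elements whose valuation is exactly $j$. Multiplying together $j$ sums of valuation one uses exponentially many terms. The pigeonhole principle gives a short sum, but only a lower bound for its valuation. A similar difficulty occurs in Tarry's problem with exact degree \cite{Hu}. We overcome it by showing that polynomials with coefficients $0,\pm1$ attain a positive proportion of all orders of vanishing along a certain linear subspace of codimension two.

Our exponents are large, and we have not tried to reduce them. We do not prove an upper bound in Theorem \ref{diag} that is valid for every $b$, nor a new power saving for Heilbronn sums.

Section \ref{s2} collects the tools that we need. Sums of Teichm\"uller elements are studied in Section \ref{s3}. The results above are proved in Section \ref{s4}. Section \ref{s5} treats general boxes and ends with examples showing the need for our hypotheses.

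\section{Prerequisites}\label{s2}

\subsection{Entropy}
All random variables take finitely many values. We write $\Ent$ for Shannon entropy and $\Inf$ for mutual information. Let $X,Y,Z$ be independent random elements of an abelian group. Then $\Ent(X+Y)\ge\Ent(X)$, and
\begin{align}
\Ent(X+Y+Z)-\Ent(X+Y)&\le\Ent(X+Z)-\Ent(X),\label{KV}\\
\Ent(Y-Z)+\Ent(X)&\le\Ent(X+Y)+\Ent(X+Z).\label{Ru}
\end{align}
These are the inequalities of Kaimanovich-Vershik and of Ruzsa; see \cite{KV,Ta}. Iterating \eqref{KV} gives, for independent $X,Y_1,\dots,Y_k$,
\begin{equation}\label{sub}
\Ent(X+Y_1+\dots+Y_k)-\Ent(X)\le\sum_i\bigl(\Ent(X+Y_i)-\Ent(X)\bigr).
\end{equation}
The following variant allows dependent summands.

\begin{lemma}\label{dep}
Let $X_1,\dots,X_N$ and the vector $Z=(Z_1,\dots,Z_N)$ be mutually independent. For any signs $\epsilon_i=\pm1$,
\[
\Ent\Bigl(\sum_i\epsilon_i(X_i+Z_i)\Bigr)-\Ent\Bigl(\sum_i\epsilon_iX_i\Bigr)\le\sum_i\bigl(\Ent(X_i+Z_i)-\Ent(X_i)\bigr).
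\]
\end{lemma}
\begin{proof}
The left side equals $\Inf(\sum_i\epsilon_i(X_i+Z_i);Z)$. By data processing, it is at most
\[
\Inf((X_i+Z_i)_i;Z)=\Ent((X_i+Z_i)_i)-\sum_i\Ent(X_i).
\]
Now use subadditivity of entropy.
\end{proof}

\subsection{Powers of Teichm\"uller elements}
Given $d\ge1$, put
\[
\Gamma=\{t^d\mid t\in T_q,\ t\ne0\},\qquad \gamma=|\Gamma|\ge(q-1)/d.
\]
This is a cyclic group, and $g-1$ is a unit for every $g\ne1$ in $\Gamma$. Consequently $\Gamma$ acts freely on the nontrivial additive characters of any finite $\Z_q$-module $G$. The \emph{deficiency} of a random element $X$ of $G$ is $\log|G|-\Ent(X)$.

\begin{lemma}\label{flat}
Suppose that $\gamma\ge\max\{2^{32},\sqrt q\}$. Let $X_1,X_2,X_3$ be independent random elements of $G$. Suppose that each has a $\Gamma$-invariant law and deficiency at most $\frac1{32}\log q$. Then $X_1+X_2+X_3$ takes every value in $G$ with probability at least $1/(16|G|)$.
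\end{lemma}
\begin{proof}
Let $\mu_i$ be the law of $X_i$, and let $S_i=\{x\mid\mu_i(x)>\gamma^{1/4}/|G|\}$. Since $|S_i|\le\gamma^{-1/4}|G|$, we have
\[
\log|G|-\tfrac1{16}\log\gamma\le\Ent(X_i)\le\log2+\log|G|-\tfrac14\mu_i(S_i)\log\gamma.
\]
Hence $\mu_i(S_i)\le1/2$. Let $\nu_i$ be the restriction of $\mu_i$ to $G\setminus S_i$. It is $\Gamma$-invariant, and Parseval's identity gives $\sum_\psi|\widehat\nu_i(\psi)|^2\le\gamma^{1/4}$. As $\Gamma$ acts freely, $|\widehat\nu_i(\psi)|^2\le\gamma^{-3/4}$ for $\psi\ne1$. By Fourier inversion and Cauchy-Schwarz,
\[
|G|\,(\nu_1*\nu_2*\nu_3)(b)\ge\tfrac18-\gamma^{-3/8}\gamma^{1/4}\ge\tfrac1{16}.\qedhere
\]
\end{proof}

\subsection{The first carry}
Let $\lambda(X)\in\F_p[X]$ be the reduction of $((X+1)^p-X^p-1)/p$. If an integer $\tilde u$ lifts $u\in\F_p$, then $\tau(u)\equiv\tilde u^p\pmod{p^2}$. Therefore
\begin{equation}\label{carry}
\tau(u+1)-\tau(u)-1\equiv p\lambda(u)\pmod{p^2}.
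\end{equation}
We need to know that a curve of low degree contains only a small part of the graph of $\lambda$. The proof adapts Heath-Brown's use of Stepanov's method in \cite{HB}.

\begin{lemma}\label{step}
Let $K,\Delta\in\N$ and $p\ge1200K^3\Delta^2$. Let $P\in\F_p[X,Y]$ be nonzero, with degree at most $\Delta$ in each variable. Then $P(u,\lambda(u))=0$ for at most $p/K$ elements $u\in\F_p$.
\end{lemma}
\begin{proof}
Put $B=17K\Delta$ and $A=4KB$, so that $AB\le p$. Define a derivation of $\F_p[X,Y,Z]$ by
\[
\partial X=X(X+1),\qquad\partial Y=X-Z,\qquad\partial Z=0.
\]
Since $X(X+1)\lambda'=X-X^p$, the substitution $Y=\lambda$, $Z=X^p$ turns $\partial$ into $X(X+1)\,d/dX$.

Consider polynomials $F$ whose degrees in $X,Y,Z$ are less than $A,B,B$ respectively. For $0\le k<A$, the polynomial $(\partial^kF)(X,Y,X)$ has degree less than $3A$ in $X$ and less than $B$ in $Y$. Its divisibility by $P$ imposes at most $\Delta(3A+B)\le4A\Delta$ linear conditions on $F$. Since $4A^2\Delta<AB^2$, some $F\ne0$ satisfies these conditions for all $k<A$. Then $\widetilde F=F(X,\lambda,X^p)$ vanishes to order at least $A$ at every $u\in\F_p\setminus\{0,-1\}$ with $P(u,\lambda(u))=0$.

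We claim that $\widetilde F\ne0$. By considering the lowest power of $Z$ in $F$, it suffices to show that the elements $(1+X)^a\lambda^b$, with $0\le a<A$ and $0\le b<B$, are linearly independent modulo $X^p$. Now $\lambda$ is the truncation of $\log(1+X)$ modulo $X^p$. So $1,\lambda,\dots,\lambda^{p-1}$ is a basis of $\F_p[X]/(X^p)$, and in this ring $(1+X)^a=\sum_{k<p}a^k\lambda^k/k!$. The coefficient of $\lambda^k/k!$ in $(1+X)^a\lambda^b$ is thus the $b$-th derivative of $t^k$ at $t=a$. For $0\le k<AB$ these numbers form a confluent Vandermonde matrix, which is invertible in $\F_p$. This proves the claim.

Finally $\deg\widetilde F<A+2pB$. The number of $u$ in question is therefore at most $2+(A+2pB)/A=3+p/(2K)\le p/K$.
\end{proof}

\section{Sums of Teichm\"uller elements}\label{s3}

Throughout this section, $Y$ is the image of $t^d$ in $R_m$, where $t$ is uniform on $T_q$. Its law is $\Gamma$-invariant. We write $S_k$ for a sum of $k$ independent copies of $Y$.

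\begin{theorem}\label{mix}
There is a constant $C_1$ such that, whenever $q\ge(2dm)^{C_1}$, there exists $W\le(2dm)^{C_1}$ for which $S_W$ takes every value in $R_m$ with probability at least $q^{-m}/16$.
\end{theorem}

We take $C_1$ so large that the hypothesis implies $\gamma>\max\{2^{32},\sqrt q\}$.

\subsection{Polynomials with prescribed order of vanishing}
Put $D=(2m)^3$. In $\Z[x_1,x_2,y_1,y_2]$, let
\[
s_1=y_1-x_1-D,\qquad s_2=y_2-x_2-1,\qquad I=(s_1,s_2).
\]
A polynomial has \emph{order} $j$ if it lies in $I^j$ but not in $I^{j+1}$. We may rewrite any $\Phi$ in the variables $x_1,x_2,s_1,s_2$. We then write $\Phi^{(j)}$ for its homogeneous part of degree $j$ in $s_1,s_2$.

Let $\mathcal P$ be the set of polynomials in $x_1,x_2,y_1,y_2$ with coefficients in $\{0,\pm1\}$ and degree less than $D$ in each variable. After rewriting, an element of $\mathcal P$ has degree less than $2D$ in each variable. The absolute values of its coefficients then have sum at most
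\begin{equation}\label{height}
D^4(D+2)^{D-1}3^{D-1}<D^{3D}.
\end{equation}

We begin with a lemma in one variable. Test polynomials of the kind used here appear in the work of Borwein, Erd\'elyi and K\'os \cite{BEK}. Bounding entropy from below one scale at a time is in the spirit of Breuillard and Varj\'u \cite{BV}.

\begin{lemma}\label{jets}
Let $1\le e\le m$. Let $\phi(y)=\sum_{i=1}^Dc_iy^{i-1}$, where the $c_i$ are independent and uniform on $\{0,1\}$. Let $J$ be the vector of the first $e$ Taylor coefficients of $\phi$ at $y=1$. Then $\Ent(J)\ge\frac1{18}e^2\log D$.
\end{lemma}
\begin{proof}
Put $\sigma_i=2c_i-1$. The vector $J$ determines $\sum_i\sigma_iP(i)$ for every real polynomial $P$ of degree less than $e$.

The identity $\kappa(\sin^2\theta)=\bigl(\sin(e\theta)/(e\sin\theta)\bigr)^2$ defines a polynomial $\kappa$ of degree $e-1$. It satisfies $\kappa(0)=1$ and $0\le\kappa(t)\le\min\{1,1/(e^2t)\}$ on $(0,1]$. For $e^2\le i\le D$, put
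\[
Z_i=\sum_{l=0}^{i-1}\sigma_{i-l}\,\kappa(l/i).
\]
Then $\E(\sigma_iZ_i)=1$ and
\[
\E Z_i^2\le1+\int_0^\infty\min\Bigl\{1,\frac{i^2}{e^4t^2}\Bigr\}\,dt=1+\frac{2i}{e^2}\le\frac{3i}{e^2}.
\]
By Cauchy-Schwarz, $\E\bigl(\E(\sigma_i\mid Z_i)^2\bigr)\ge e^2/(3i)$. Pinsker's inequality then gives $\Inf(\sigma_i;Z_i)\ge e^2/(6i)$.

The variable $Z_i$ is a function of $J,\sigma_{i+1},\dots,\sigma_D$. The pair $(\sigma_i,Z_i)$ is independent of $\sigma_{i+1},\dots,\sigma_D$. By the chain rule,
\[
\Ent(J)=\sum_{i=1}^D\Inf(\sigma_i;J\mid\sigma_{i+1},\dots,\sigma_D)\ge\frac{e^2}6\sum_{i=e^2}^D\frac1i\ge\frac{e^2}6\log\frac D{e^2}.
\]
The lemma follows because $e^2\le D^{2/3}$.
\end{proof}

\begin{lemma}\label{dens}
For $1\le e\le m$, at least $e/432$ of the integers $0,1,\dots,2e-1$ are orders of elements of $\mathcal P$.
\end{lemma}
\begin{proof}
Let
\[
\Phi=\sum_{0\le a,b,c<D}x_1^ax_2^by_1^c\,\phi_{abc}(y_2),
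\]
where the $\phi_{abc}$ are independent copies of the polynomial $\phi$ of Lemma \ref{jets}. Let $J_{abc}$ be the corresponding copies of $J$. We estimate the entropy of the image $\overline\Phi$ of $\Phi$ in
\[
A=\Z[x_1,x_2,s_1,s_2]/(s_1,s_2)^{2e}
\]
from both sides.

The element $x_1$ is a nonzerodivisor in $A$, and $x_2$ is a nonzerodivisor in $A/(x_1)$. The ring $A/(x_1,x_2)$ is torsion-free and $s_1$ is nilpotent in it, so $y_1=D+s_1$ is a nonzerodivisor there. Moreover,
\[
A/(x_1,x_2,y_1)=\Z[y_2]/(D,y_2-1)^{2e}.
\]
Order the triples $(a,b,c)$ lexicographically. Suppose that $\overline\Phi$ and all the polynomials preceding $\phi_{abc}$ are known, and subtract the contribution of the latter. Divide by $x_1^a$ and reduce modulo $x_1$. Then do the same with $x_2^b$, and then with $y_1^c$. This recovers $\phi_{abc}$ modulo $(D,y_2-1)^{2e}$, and hence its $k$-th Taylor coefficient at $1$ modulo $D^{2e-k}$. For $k<e$ this coefficient lies between $0$ and $D^{k+1}$, and $D^{k+1}<D^{2e-k}$. So we have recovered $J_{abc}$. The chain rule and Lemma \ref{jets} give
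\begin{equation}\label{low}
\Ent(\overline\Phi)\ge\sum_{a,b,c}\Ent(J_{abc})\ge\tfrac1{18}e^2D^3\log D.
\end{equation}

On the other hand,
\[
\Ent(\overline\Phi)=\sum_{j=0}^{2e-1}\Ent\bigl(\Phi^{(j)}\mid\Phi^{(0)},\dots,\Phi^{(j-1)}\bigr).
\]
The difference of two values of $\Phi$ lies in $\mathcal P$. So the $j$-th term vanishes unless some element of $\mathcal P$ has order $j$. The polynomial $\Phi^{(j)}$ has at most $4(j+1)D^2$ coefficients. By \eqref{height}, each is a nonnegative integer less than $D^{3D}$. Hence every term is at most $24eD^3\log D$. Comparison with \eqref{low} completes the proof.
\end{proof}

\begin{proposition}\label{order}
For each $0\le j\le m$, some product of at most $C_2$ elements of $\mathcal P$ has order $j$.
\end{proposition}
\begin{proof}
Let $\mathcal S$ consist of the orders of the nonzero elements of $\mathcal P$, together with all integers greater than $m$. It contains $0$ and $1$, since $1,s_2\in\mathcal P$. For $1\le n\le m$, Lemma \ref{dens} with $e=\lceil n/2\rceil$ gives
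\[
|\mathcal S\cap\{1,\dots,n\}|\ge\max\{1,\,n/864-1\}\ge n/1728.
\]
The bound $n/1728$ then holds for $n>m$ as well. By Schnirelmann's theorem \cite{Sn}, a set containing $0$ with Schnirelmann density at least $\delta>0$ is an additive basis whose order is bounded in terms of $\delta$. So $j$ is a sum of at most $C_2$ elements of $\mathcal S$, and these are necessarily at most $m$. Orders add under multiplication.
\end{proof}

\subsection{Sums with prescribed valuation}

\begin{proposition}\label{val}
Suppose that $\log p\ge(2dm)^{C_0}$, with $C_0$ sufficiently large. For each $0\le j<m$, there is a sum $\alpha_j$ of at most $D^{4C_2}$ terms $\pm g$, with $g\in\Gamma$, such that $\ord_p\alpha_j=j$.
\end{proposition}
\begin{proof}
Take $\Phi$ of order $j$ as in Proposition \ref{order}. It is a signed sum of at most $D^{4C_2}$ monomials in $x_1,x_2,y_1,y_2$. By \eqref{height}, the coefficients of $\Phi^{(j)}$ have absolute value less than $D^{3C_2D}<p$. So $\Phi^{(j)}$ is nonzero modulo $p$.

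For $u_1,u_2\in\F_p$, evaluate $\Phi$ at
\begin{equation}\label{point}
x_1=\tau(Du_1),\quad y_1=\tau(D(u_1+1)),\quad x_2=\tau(u_2),\quad y_2=\tau(u_2+1).
\end{equation}
Write $\tau(D)-D=pc$. By \eqref{carry}, we have $s_1\equiv p(D\lambda(u_1)+c)$ and $s_2\equiv p\lambda(u_2)$ modulo $p^2$. The value of $\Phi$ is therefore congruent modulo $p^{j+1}$ to $p^jQ(u_1,\lambda(u_1),u_2,\lambda(u_2))$, where
\[
Q(X_1,Y_1,X_2,Y_2)=\Phi^{(j)}(DX_1,X_2,DY_1+c,Y_2).
\]
This is a nonzero polynomial over $\F_p$, of degree at most $\Delta=2C_2D$ in each variable.

Let $a\in\F_p^\times$. By the bound $\sqrt p$ for Jacobi sums, the number of $u\in\F_p$ such that $au$ and $a(u+1)$ are nonzero $d$-th powers is at least
\[
(p-2)/d^2-\sqrt p>p/(2d^2).
\]
Regard $Q$ as a polynomial in $X_2,Y_2$, and apply Lemma \ref{step} with $K=2d^2$ to one of its nonzero coefficients. We obtain $u_1$ such that $Du_1$ and $D(u_1+1)$ are nonzero $d$-th powers and $Q(u_1,\lambda(u_1),X_2,Y_2)\ne0$. A second application gives $u_2$ such that $u_2$ and $u_2+1$ are nonzero $d$-th powers and $Q(u_1,\lambda(u_1),u_2,\lambda(u_2))\neq0$. All four coordinates in \eqref{point} now lie in $\Gamma$, and we let $\alpha_j$ be the value of $\Phi$.
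\end{proof}

\subsection{A gap for character sums}
When $\log q$ is not too large, we use a version of Konyagin's argument \cite{Ko}. It relies on the theorem of Blanksby and Montgomery \cite{BM}: a nonzero algebraic integer of degree $n$ is a root of unity if all its conjugates have absolute value at most $1+1/(30n^2\log 6n)$.

\begin{lemma}\label{gap}
Let $L=\lceil m\log_2q\rceil$. Suppose that $\gamma>\sqrt q$ and $\varphi(\gamma)>L$, where $\varphi$ is Euler's function. Then $|\E\psi(Y)|\le1-1/(500L^6)$ for every nontrivial character $\psi$ of $R_m$.
\end{lemma}
\begin{proof}
Let $x$ generate $\Gamma$. Its reduction lies in no proper subfield of $\F_q$, so $1,x,\dots,x^{h-1}$ generate the additive group of $R_m$.

Put $k=60L^3$. Since $2^{L+1}>|R_m|$, there are nonzero polynomials $F_1,F_2$ of degree at most $L$, with coefficients in $\{0,\pm1\}$, such that $F_1(x)=F_2(x^k)=0$ in $R_m$. We may assume that their constant terms are nonzero. Let $Q\in\Z[X]$ be the monic greatest common divisor of $F_1(X)$ and $F_2(X^k)$.

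Every complex root $\theta$ of $Q$ satisfies $|\theta|^k<2$, and hence $|\theta|<1+1/k$. By the theorem just quoted, $Q$ is a product of cyclotomic polynomials of degree at most $L$. A cyclotomic polynomial that vanishes at $x$ modulo $p$ has index divisible by $\gamma$, and so has degree at least $\varphi(\gamma)$. Thus $Q(x)$ is a unit.

Fix $g\in\Gamma$, and write $\psi((x-1)gx^i)=\exp(2\pi\sqrt{-1}\,u_i)$ with $|u_i|\le1/2$. We claim that $|u_i|\ge1/(L+1)$ for some $0\le i\le121L^4$. Suppose not. Let $\Lambda$ be the linear functional on $\Q[X]$ with $\Lambda(X^i)=u_i$. For $i\le61L^4$, the numbers $\Lambda(X^iF_1(X))$ and $\Lambda(X^iF_2(X^k))$ are integers of absolute value less than $1$, so they vanish. We can write $Q=U_1F_1(X)+U_2F_2(X^k)$ with $U_1,U_2\in\Q[X]$ of degree at most $60L^4$. Since $h\le L$, it follows that $\Lambda(X^iQ)=0$ for $i<h$. Then $\psi$ is trivial on $(x-1)gQ(x)R_m=R_m$, a contradiction.

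By the claim, $|\psi(xg)-\psi(g)|\ge2/L$ for a proportion at least $1/(122L^4)$ of the elements $g\in\Gamma$. Let $\beta$ be the mean of $\psi$ on $\Gamma$. The mean of $|\psi(xg)-\psi(g)|^2$ is at most $4(1-|\beta|^2)$, so $|\beta|\le1-1/(244L^6)$. Finally, $\E\psi(Y)=q^{-1}+(1-q^{-1})\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{mix}}
There are three cases.

\emph{Case 1: $\log p\ge(2dm)^{C_0}$.} Take $\alpha_0,\dots,\alpha_{m-1}$ from Proposition \ref{val}. Put $Z=\sum_j\alpha_jY_j$, where the $Y_j$ are independent copies of $Y$. Distinct elements of $T_q$ differ by a unit, and $\ord_p\alpha_j=j$. So $Z$ determines all the $Y_j$, and
\[
\Ent(Z)=m\Ent(Y)\ge m\log(q/d).
\]
Expanding the $\alpha_j$ gives $Z=\sum_{i=1}^N\epsilon_iZ_i$, where $N\le mD^{4C_2}$, $\epsilon_i=\pm1$, and each $Z_i$ has the law of $Y$.

By \eqref{KV}, the sequence $\eta_k=\Ent(S_{k+1})-\Ent(S_k)$ is nonincreasing. Hence $\eta_k\le(m\log q)/k$. Put $k=100mN$ and $K=100mNk$. Let $X_1,\dots,X_N$ be copies of $S_k$, independent of each other and of the $Y_j$. Let $A$ and $B$ be the sums of the $X_i$ with $\epsilon_i=1$ and with $\epsilon_i=-1$, respectively. Lemma \ref{dep} gives
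\[
\Ent(Z)\le\Ent(A-B+Z)\le\Ent(A-B)+N\eta_k.
\]
Take $S_K$ independent of $A$ and $B$. Then \eqref{Ru} and \eqref{sub} give
\[
\Ent(A-B)\le\Ent(S_K+A)+\Ent(S_K+B)-\Ent(S_K)\le\Ent(S_K)+Nk\eta_K.
\]
So the deficiency of $S_K$ is at most $m\log d+\frac1{50}\log q$. This is at most $\frac1{32}\log q$, because $C_0$ is large. By Lemma \ref{flat}, we may take $W=3K$.

\emph{Case 2: $h\ge4m$.} The map $t\mapsto t^p$ permutes $T_q$, so we may assume that $p\nmid d$. The Weil bound for Galois rings \cite{KHC} states that
\[
\Bigl|\sum_{t\in T_q}\psi(t^d)\Bigr|\le(p^{m-1}d-1)\sqrt q
\]
for every nontrivial character $\psi$ of $R_m$. Thus $|\E\psi(Y)|\le dq^{-1/4}\le q^{-1/8}$. For $W=8m+8$ we obtain
\begin{equation}\label{four}
\sum_{\psi\ne1}|\E\psi(Y)|^W\le\tfrac12,
\end{equation}
and Fourier inversion gives the result.

\emph{Case 3: $\log p<(2dm)^{C_0}$ and $h<4m$.} Here the number $L$ of Lemma \ref{gap} is at most $8m^2(2dm)^{C_0}$. Since $\varphi(\gamma)\ge\sqrt{\gamma/2}$, that lemma applies when $C_1$ is large enough. It gives \eqref{four} for $W=500L^6(L+1)$.

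In each case $W$ is bounded by a fixed power of $2dm$. \qed

\section{Counting theorems for the Teichm\"uller box}\label{s4}

\subsection{For a single diagonal form}
It is convenient to allow coefficients in a module.

\begin{theorem}[Strong Version]\label{strong}
Let $G$ be a $\Z_q$-module of length $M\ge1$, and suppose that $q\ge(2dM)^{C_1}$. Suppose that the family $a_1,\dots,a_n\in G$ contains $k(2dM)^{C_3}$ disjoint subfamilies, each generating $G$. Then for every $b\in G$, the equation $\sum_ix_i^da_i=b$ has at least $(1-2^{-k})q^{n-M}$ solutions in $T_q^n$.
\end{theorem}
\begin{proof}
The module $G$ is an $R_M$-module with $q^M$ elements. Take $W$ from Theorem \ref{mix} with $m=M$. Attach to each $a_i$ an independent copy $Y_i$ of $Y$.

Let $X$ be a random element of $G$ with deficiency $\delta$, and consider a generating subfamily whose $Y_i$ are independent of $X$. At most $M$ of its members already generate $G$. Adding independent uniform $R_M$-multiples of these members to $X$ makes it uniform. By \eqref{sub}, one of them satisfies
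\[
\Ent(X+Ua_i)-\Ent(X)\ge\delta/M,
\]
where $U$ is uniform on $R_M$ and independent of $X$. The law of $S_W$ is a mixture in which the law of $U$ has weight $1/16$. By concavity of entropy, $\Ent(X+S_Wa_i)-\Ent(X)\ge\delta/(16M)$. Using \eqref{sub} again, we obtain
\[
\Ent(X+Y_ia_i)-\Ent(X)\ge\delta/(16MW).
\]
So adding all the terms $Y_ia_i$ of this subfamily multiplies the deficiency by at most $1-1/(16MW)$.

Start from $X=0$ and use $512M^2W$ subfamilies. The resulting sum has a $\Gamma$-invariant law, and its deficiency is at most $\exp(-32M)M\log q\le\frac1{32}\log q$. By Lemma \ref{flat}, the law of the sum over $1536M^2W$ subfamilies is a mixture in which the uniform law has weight $1/16$. In a convolution of $11k$ such laws, the uniform law has weight at least $1-(15/16)^{11k}\ge1-2^{-k}$. Adding the unused terms preserves this. It remains to choose $C_3$ with $(2dM)^{C_3}\ge11\cdot1536M^2W$.
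\end{proof}

Each unit generates $R_m$, so the choice $G=R_m$ gives the following.

\begin{corollary}[Weak Version]\label{weak}
Theorem \ref{diag} holds with $C=\max\{C_1,C_3\}$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{waring}]
Let $b\in\Z_q$. By Theorem \ref{diag}, the congruence $\sum_it_i^d\equiv b\pmod{p^{r+2}}$ has more than one solution in $T_q^n$. So it has a solution with, say, $t_1\ne0$. Each $t_i^d$ is a $k$-th power. We have $b-\sum_{i>1}t_i^d\in t_1^d(1+p^{r+2}\Z_q)$, and every element of $1+p^{r+2}\Z_q$ is a $k$-th power.
\end{proof}

\subsection{For a polynomial system}
We first treat diagonal systems, with no lower bound on $q$ and no condition on the coefficients.

\begin{proposition}\label{zero}
Suppose that $q-1\nmid d$. Let $G$ be a $\Z_q$-module of length $M\ge1$, and let $a_1,\dots,a_n\in G$ with $n\ge(2dM)^{C_4}$. Then $\sum_ix_i^da_i=0$ has a nonzero solution in $T_q^n$.
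\end{proposition}
\begin{proof}
We may assume that all the $a_i$ are nonzero.

Suppose first that $q\ge(2dM)^{C_1}$, and put $r=(2dM)^{C_3}$. Repeatedly remove from the family at most $M$ members which generate the submodule spanned by the members not yet removed. Do this $Mr$ times. The submodules that arise are nonzero and form a nonincreasing chain, so $r$ of them coincide. Apply Theorem \ref{strong} to this submodule and the corresponding $r$ subfamilies, and set the other variables to zero. This gives at least $\frac12q^{r-M}>1$ solutions.

Now suppose that $q<(2dM)^{C_1}$. We use an argument of Erd\H{o}s and S\'ark\"ozy \cite{ES}. Put $l=\lceil\log_2|G|\rceil$. For large $C_4$ we have $n\ge2l^2\gamma$, and so
\[
\binom nl\ge(2l\gamma)^l>|G|\,l!\,(\gamma-1)^l.
\]
Hence more than $l!(\gamma-1)^l$ sets of $l$ indices give the same sum of the $a_i$. By the Erd\H{o}s-Rado lemma \cite{ER}, some $\gamma$ of these sets form a sunflower. Its petals are $\gamma$ disjoint nonempty sets with equal sums. Since $\gamma>1$, the elements of $\Gamma$ have sum zero. Match the petals with the elements $g\in\Gamma$. Take $x_i^d=g$ on the petal matched with $g$, and $x_i=0$ outside the petals.
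\end{proof}

We pass to general polynomials by Brauer's method of diagonalization \cite{Br}; see also \cite{LS}. The method can be used in the box for the following reason: a $T_q$-linear combination of vectors of $T_q^n$ with disjoint supports lies in $T_q^n$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $v(d,M)$ be the least number of variables that guarantees $V\ne\{0\}$, for all $q>d+1$ and all systems as in the theorem with $\sum_km_k\le M$. Put $v(0,M)=1$. For $d\ge1$ and $r=(2dM)^{C_4}$, we shall show that
\begin{equation}\label{rec}
v(d,M)\le r\,v\bigl(d-1,\ d(r+1)^dM\bigr).
\end{equation}
Induction on $d$ then bounds $v(d,M)$ by a power of $2M$ whose exponent depends only on $d$.

Take $r$ disjoint blocks of variables, each of size $v(d-1,d(r+1)^dM)$. Let $F_k$ be the homogeneous part of $f_k$ of degree $d$. We construct nonzero vectors $e_1,\dots,e_r\in T_q^n$, with $e_l$ supported on the $l$-th block, such that
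\begin{equation}\label{diagz}
f_k(t_1e_1+\dots+t_le_l)\equiv\sum_{i=1}^lF_k(e_i)t_i^d\pmod{p^{m_k}}
\end{equation}
as polynomials in $t_1,\dots,t_l$, for all $k$ and $l$.

Suppose that $e_1,\dots,e_{l-1}$ have been chosen. Let $e$ be a variable vector supported on the $l$-th block, and expand
\[
f_k\Bigl(\sum_{i<l}t_ie_i+t_le\Bigr)-f_k\Bigl(\sum_{i<l}t_ie_i\Bigr)-F_k(e)t_l^d
\]
in monomials in $t_1,\dots,t_l$. There are at most $d(r+1)^d$ nonzero coefficients. Each is a form in $e$ whose degree lies between $1$ and $d-1$. By the choice of block size, some nonzero $e$ with entries in $T_q$ makes all of them vanish modulo $p^{m_k}$, simultaneously for all $k$. We take this vector as $e_l$.

Finally, apply Proposition \ref{zero} to the elements $(F_k(e_i))_k$ of $\bigoplus_kR_{m_k}$, for $1\le i\le r$. By \eqref{diagz}, the resulting $t\in T_q^r$ gives a nonzero point $\sum_it_ie_i$ of $V$. This proves \eqref{rec}.
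\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Fix $q$, $d$ and the $m_k$, and put $K=\max\{3,v(d,M)\}$. Write the minimum of $|V|$ over all systems in $n$ variables as $q^{n-\delta(n)}$. Since $0\in V$, we have $\delta(n)\le n$.

Let $n\ge K$. Choose $K$ disjoint blocks of variables, each of size $b=\lfloor n/K\rfloor\ge n/(2K)$. On each block, fix representatives for the nonzero vectors of $T_q^b$ up to multiplication by nonzero elements of $T_q$. There are $P=(q^b-1)/(q-1)\ge q^{b-1}$ representatives on each block.

For each tuple $(e_1,\dots,e_K)$ of representatives, the definition of $K$ gives a nonzero $t\in T_q^K$ with $\sum_it_ie_i\in V$. Some nonempty set $S$ is the support of $t$ for at least $2^{-K}P^K$ tuples. The point $\sum_it_ie_i$ determines $e_i$ for all $i\in S$. So at least $2^{-K}P^{|S|}$ points of $V$ are supported on the blocks indexed by $S$.

Substitute any one of these points for the variables in those blocks. We obtain a system in the remaining $n-|S|b$ variables, whose constant terms vanish modulo the respective $p^{m_k}$. Counting its solutions gives
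\[
|V|\ge2^{-K}q^{|S|(b-1)}\,q^{\,n-|S|b-\delta(n-|S|b)}.
\]
Hence $\delta(n)\le\delta(n')+2K$ for some $n'\le(1-\frac1{2K})n$. After at most $2K\log n+1$ such steps, fewer than $K$ variables remain. Therefore $\delta(n)\le7K^2\log(n+2)$ for every $n$, and it suffices to enlarge $C(d)$.
\end{proof}

\section{Counting theorem for a general box}\label{s5}

A box is a complete system of representatives $\mathcal B\subseteq\Z_q^n$ for $\F_q^n$. By \cite{CW}, every box is the image of $T_q^n$ under a map $X\mapsto X+pg(X)$, where $g=(g_1,\dots,g_n)$ has entries in $\Z_q[x_1,\dots,x_n]$. The degrees of the $g_j$ measure the algebraic complexity of the box.

\begin{theorem}\label{box}
Let $\mathcal B$ be a box with $\deg g_j\le\Delta$ for all $j$, where $\Delta\ge1$. Let $f_1,\dots,f_s\in\Z_q[x_1,\dots,x_n]$ have degree at most $d$, where $1\le d\Delta<q-1$. Put $M=\sum_km_k$ and
\[
V_{\mathcal B}:=\{X\in\mathcal B\mid f_k(X)\equiv0\pmod{p^{m_k}}\text{ for }1\le k\le s\}.
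\]
Suppose that $V_{\mathcal B}$ contains the point of $\mathcal B$ lying over $0$. Then
\[
|V_{\mathcal B}|\ge q^{\,n-(2M)^{C(d\Delta)}\log(n+2)},
\]
and $|V_{\mathcal B}|\ge2$ whenever $n\ge(2M)^{C(d\Delta)}$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{main} to the polynomials $f_k(X+pg(X))-f_k(pg(0))$.
\end{proof}

The first example below shows that Theorem \ref{main} does not come from a divisibility statement. The others concern the hypotheses and the size of the bounds.

\begin{example}\label{ex1}
Let $q=3$, so that $T_q=\{0,\pm1\}$. Take $f=x_1+\dots+x_n$ with $n=(3^m-1)/2$, and work modulo $3^m$. Then $|V|$ is the constant term of $(z^{-1}+1+z)^n$. Modulo $3$, this Laurent polynomial equals $\prod_{i<m}(z^{-3^i}+1+z^{3^i})$, whose constant term is $1$. So $3\nmid|V|$, although $\deg f<q-1$ and $n$ is exponentially large in $m$.
\end{example}

\begin{example}\label{ex2}
On $T_q^n$, the form $x_1^{q-1}+\dots+x_n^{q-1}$ counts the nonzero coordinates. It has a nontrivial zero modulo $p^m$ if and only if $n\ge p^m$. Thus the condition $d<q-1$ in Theorem \ref{main} cannot be relaxed. Also, the form $\sum_{i=1}^mp^{i-1}x_i^d$ has no nontrivial zero modulo $p^m$ in $T_q^m$. So for all $d$ and $q$, the number of variables must grow at least linearly in $m$.
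\end{example}

\begin{example}
In the box $\{0,1,\dots,p-1\}^n\subseteq\Z_p^n$, the congruence $x_1+\dots+x_n\equiv0\pmod{p^m}$ has only the trivial solution when $n(p-1)<p^m$. Hence Theorem \ref{box} needs a restriction on the box, even for linear forms and for products of one-dimensional boxes.
\end{example}

\begin{example}
Sums of $n$ elements of $T_q$ take at most $(n+1)^{q-1}$ values. For fixed $q$, they can cover $R_m$ only when $n$ is exponentially large in $m$. So Theorem \ref{diag}, unlike Theorem \ref{main}, needs a lower bound on $q$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{Zeroes of polynomials over finite fields}, Amer. J. Math. 86 (1964).

\bibitem{BM} P. E. Blanksby and H. L. Montgomery, \emph{Algebraic integers near the unit circle}, Acta Arith. 18 (1971).

\bibitem{BEK} P. Borwein, T. Erd\'elyi and G. K\'os, \emph{Littlewood-type problems on $[0,1]$}, Proc. London Math. Soc. 79 (1999).

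\bibitem{BC} J. Bourgain and M.-C. Chang, \emph{Exponential sum estimates over subgroups and almost subgroups of $\mathbb Z_q^*$, where $q$ is composite with few prime factors}, Geom. Funct. Anal. 16 (2006).

\bibitem{Br} R. Brauer, \emph{A note on systems of homogeneous algebraic equations}, Bull. Amer. Math. Soc. 51 (1945).

\bibitem{BV} E. Breuillard and P. Varj\'u, \emph{Entropy of Bernoulli convolutions and uniform exponential growth of linear groups}, J. Anal. Math. 140 (2020).

\bibitem{CW} W. Cao and D. Wan, \emph{Divisibility on point counting over finite Witt rings}, arXiv:2210.12433.

\bibitem{Ch} C. Chevalley, \emph{D\'emonstration d'une hypoth\`ese de M. Artin}, Abh. Math. Sem. Univ. Hamburg 11 (1935).

\bibitem{ER} P. Erd\H{o}s and R. Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc. 35 (1960).

\bibitem{ES} P. Erd\H{o}s and A. S\'ark\"ozy, \emph{Arithmetic progressions in subset sums}, Discrete Math. 102 (1992).

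\bibitem{Gr} D. J. Grynkiewicz, \emph{A generalization of the Chevalley-Warning and Ax-Katz theorems with a view towards combinatorial number theory}, Combinatorica 43 (2023).

\bibitem{HB} D. R. Heath-Brown, \emph{An estimate for Heilbronn's exponential sum}, in Analytic Number Theory, Vol. 2, Progr. Math. 139, Birkh\"auser, 1996.

\bibitem{Hu} L.-K. Hua, \emph{On Tarry's problem}, Quart. J. Math. Oxford 9 (1938).

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983).

\bibitem{Ka} N. M. Katz, \emph{On a theorem of Ax}, Amer. J. Math. 93 (1971).

\bibitem{Ko} S. V. Konyagin, \emph{Estimates for Gaussian sums and Waring's problem modulo a prime}, Trudy Mat. Inst. Steklov. 198 (1992).

\bibitem{KHC} P. V. Kumar, T. Helleseth and A. R. Calderbank, \emph{An upper bound for Weil exponential sums over Galois rings and applications}, IEEE Trans. Inform. Theory 41 (1995).

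\bibitem{LS} D. B. Leep and W. M. Schmidt, \emph{Systems of homogeneous equations}, Invent. Math. 71 (1983).

\bibitem{Sc} S. H. Schanuel, \emph{An extension of Chevalley's theorem to congruences modulo prime powers}, J. Number Theory 6 (1974).

\bibitem{Sn} L. Schnirelmann, \emph{\"Uber additive Eigenschaften von Zahlen}, Math. Ann. 107 (1933).

\bibitem{Ta} T. Tao, \emph{Sumset and inverse sumset theory for Shannon entropy}, Combin. Probab. Comput. 19 (2010).

\bibitem{Vo} J. F. Voloch, \emph{On the $p$-adic Waring's problem}, Acta Arith. 90 (1999).

\bibitem{Wa} E. Warning, \emph{Bemerkung zur vorstehenden Arbeit von Herrn Chevalley}, Abh. Math. Sem. Univ. Hamburg 11 (1935).

\end{thebibliography}

\end{document}
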